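# The Surrogate Library: Combining Many Short Experiments with a Few Long Ones to Predict Long-Term Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interventions usually have to be judged before their long-term effects can be measured. The surrogate index fills this gap under two untestable assumptions, Surrogacy and Comparability. We determine what can be achieved without either assumption from a library of $L$ exchangeable experiments with $n$ units per arm, of which only $K$ were followed to the long term. With $p$ surrogates and effects of bounded size, the minimax excess error over the best linear index is of order $K^{-1/2}+n^{-1/2}+(p/(n^2L))^{1/4}$. Against all indices of smoothness $\alpha$ in $d$ surrogates it is of order $K^{-1/2}+n^{-1/2}+(n^2L)^{-\alpha/d}$. The number of long-term experiments required therefore does not depend on the number of surrogates, and there can be more surrogates than units in the entire library. A semidefinite program attains both rates, with no logarithmic loss and no exclusion, rank or completeness condition. Fitting a smooth index and averaging it is provably suboptimal when smoothness is low. When effects are as small as their standard errors, the best prediction rule of any form can be learned if and only if $K\to\infty$ and $L/p\to\infty$.

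**Keywords:** Surrogate Outcomes, Long-Term Effects, Meta-Analysis, Many Weak Instruments, Minimax Regret

## 1. Introduction

An agency that has just run a job training experiment knows the program's effects on a few quarters of employment, and wants to know its effect over a decade. A firm that has run a two-week test is in a similar position. Athey, Chetty, Imbens and Kang (2016) propose predicting the long-term outcome from many short-term outcomes in observational data, and then estimating the treatment effect on this prediction, the surrogate index. The method is valid under the Surrogacy condition of Prentice (1989) and a Comparability condition linking the two samples. They show that if either is dropped, the effect on an unbounded outcome is unrestricted. Their proposed remedy is a library of completed studies that records which indices have tracked long-term effects.

This proposal leaves open how large the library has to be. An index becomes more credible as surrogates are added, but each completed study supplies only one long-term effect, and such studies are scarce. A recent review of industry practice reports that large platforms run tens of thousands of short experiments a year and few long ones. It also states that learning an index from experiments requires at least as many long-run experiments as the index has components (Sigerson et al., 2026, Propositions 1.1 and 5.4). That is true for recovering the coefficients of the index. We show that it is not true for predicting the effect of the next intervention, and we find the requirement that replaces it.

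We allow the treatment to affect the outcome directly. The surrogates and the outcome may be confounded, and the population may change between experiments. The benchmark is an oracle who knows the best index and the new experiment's true effect on it.

The paper has four sets of results. First, we find the minimax regret against linear indices, up to universal constants, for all sample sizes and every ellipsoid of coefficients. The number of surrogates enters through a single term, which involves only short-term data. In terms of long-term experiments, competing with the best index is no more costly than evaluating one given index.

Second, we find the minimax regret against nonparametric indices. The relevant sample size is $n^2L$, the number of pairs formed by a unit in the new experiment and a unit in the library. An estimator that fits a smooth index on the long-term experiments and averages it is limited to the sample size $nK$.

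Third, we go beyond these two classes, to arbitrary classes of bounded indices and to prediction rules that are not indices. For weak experiments we give a necessary and sufficient condition for learning the Bayes rule under an arbitrary distribution of effects.

Fourth, we give a polynomial-time estimator that attains the first two bounds. It learns how the experiments relate to each other from short-term data, and never estimates the index.

These gains have a price. The new experiment must be exchangeable with the old ones, and the guarantee is an average over new experiments. It is not a confidence interval for a particular treatment.

Three literatures are closest to this work. The first evaluates surrogates across trials (Daniels and Hughes, 1997; Buyse et al., 2000) or uses past experiments as instruments (Peysakhovich and Eckles, 2018). Tripuraneni et al. (2024) and Bibaut, Chou, Ejdemyr and Kallus (2024) study linear proxies. Hartog et al. (2026) match to past experiments, in a theory that treats short-term effects as measured without error. The most general results are those of Bibaut, Kallus and Lal (2024) and van der Laan, Kallus and Bibaut (2025). They assume that an exact index exists, derive rates for a nonparametric jackknife estimator, and obtain inference when an identification gap vanishes. We do not subsume their inference results. We drop the exact index and the identification condition, use experiments without follow-up, and prove matching lower bounds. Splitting experiments to remove correlated noise is an idea we take from this literature (Angrist, Imbens and Krueger, 1999; Coey and Cunningham, 2019).

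The second literature concerns regression on noisy vectors or on sampled distributions (Szabó et al., 2016; Agarwal, Shah and Shen, 2020). Kim and Kim (2026) use unlabeled samples under spectral separation conditions. A concurrent preprint, arXiv:2612.42617, studies minimax prediction with covariate measurement error; we have not compared its results with ours. If short-term effects were observed exactly, a dimension-free $K^{-1/2}$ bound would be classical (Bartlett and Mendelson, 2002). The difficulty here is to retain it when no vector of short-term effects can be estimated consistently.

The third literature supplies tools and special cases. Our use of Grothendieck's inequality follows Guédon and Vershynin (2016). For two-component mixtures, thresholds of the type we find are known in clustering and classification (Lelarge and Miolane, 2019; Ndaoud, 2022; Zhou, 2023). Gerber and Polyanskiy (2024) show that a sample can be assigned to one of two unknown distributions without estimating either. Our lower bounds use the standard random-sign and birthday constructions of the testing literature. Our upper bounds show that an arbitrary population of experiments is no harder than these two-type examples.

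Sections 2 and 3 give the setup and assumptions. Section 4 states the minimax bounds, and Section 5 considers other benchmarks. Section 6 describes the estimator, and Section 7 discusses implications. Proofs are collected in the Appendix.

## 2. Setup and Notation

There are $L$ experiments. Experiment $k$ is described by $P_k=(P_{k0},P_{k1})$, the distributions of the potential outcomes $(S(w),Y(w))$, $w=0,1$, in its population. Here $Y$ is the long-term outcome, and $S$ collects the surrogates and any pre-treatment variables. The outcome is recorded in the first $K$ experiments, where $1\le K<L$. Experiment $L$ is the new one.

**Table 1. Observation Scheme**

| Experiments | Role | Treatment | Surrogates | Long-Term Outcome |
|---|---|:-:|:-:|:-:|
| $1,\dots,K$ | Long | ✓ | ✓ | ✓ |
| $K+1,\dots,L-1$ | Short | ✓ | ✓ | ? |
| $L$ | New | ✓ | ✓ | ? |

The effects of treatment $k$ on the outcome and on an index $h$ are
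$$\tau_k=\mathbb E_{k1}[Y]-\mathbb E_{k0}[Y],\qquad \tau_k(h)=\mathbb E_{k1}[h(S)]-\mathbb E_{k0}[h(S)].$$
We write $\bar\tau_k$ and $\bar\tau_k(h)$ for the corresponding differences in sample means. The goal is to predict $\tau_L$.

**Definition 1 (Regret).** The regret of a prediction $\hat\tau$ against a class $\mathcal H$ of indices is
$$\mathbb E|\hat\tau-\tau_L|-\inf_{h\in\mathcal H}\mathbb E|\tau_L(h)-\tau_L|.$$
The expectation is over both experiments and units. The minimax regret is the smallest worst-case regret among all functions of the observed data.

An index is *exact* if $\tau_k(h)=\tau_k$ almost surely. Under Surrogacy and Comparability the observational surrogate index is exact. If $\mathcal H$ contains an exact index, regret is simply mean absolute error. We do not assume that it does.

We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ when also $y\lesssim x$. The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices, and $\|\cdot\|_F$ is the Frobenius norm.

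## 3. The Critical Assumptions: Randomization, Exchangeability, and Overlap

### 3.1 Randomization

**Assumption 1 (Randomization).** Given $P_1,\dots,P_L$, arm $w$ of experiment $k$ consists of $n\ge2$ draws from $P_{kw}$, and all draws are independent. The variance of $Y$ in each arm is at most one.

### 3.2 Exchangeability

**Assumption 2 (Exchangeability).** $P_1,\dots,P_L$ are independent draws from an unknown distribution $\Pi$ with $\mathbb E|\tau_k|<\infty$.

Assumptions 1 and 2 are maintained throughout.

**Remark 1.** Exchangeability can be created by design. The upper bounds in Theorems 1–3 are proved conditionally on the set of experiments. They therefore hold for any fixed collection, if the experiments to be followed up are chosen at random and the error is averaged over the rest.

### 3.3 Overlap

Some limit on the size of short-term effects is needed. We use one of two versions.

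**Assumption 3 (Moment Overlap).** $S\in\mathbb R^p$ has covariance matrix $\preceq I$ in each arm, and $\theta_k=\mathbb E_{k1}[S]-\mathbb E_{k0}[S]$ satisfies $\|\theta_k\|\le b$.

**Assumption 4 (Density Overlap).** In each arm $S$ has density at most $\kappa$ with respect to a fixed probability measure $\mu$.

The constants $b$ and $\kappa$ are known.

**Remark 2.** Given the covariance bound, the Cauchy–Schwarz inequality bounds $\|\theta_k\|^2$ by the $\chi^2$ divergence between the two arms. If the surrogate score, the probability of treatment given $S$, is at most $1-\eta$, we may therefore take $b^2=1/\eta$ for every $p$.

## 4. Minimax Bounds

### 4.1 Many Surrogates

For weights $1=a_1\ge\dots\ge a_p>0$, let $\mathcal H_a$ be the class of indices $h(s)=\beta^\top s$ with $\sum_j\beta_j^2/a_j^2\le1$. Define
$$\rho^2=\max\Big\{\sum_j a_j^2x_j:\ x_j\ge0,\ \ \sum_jx_j\le b^2,\ \ \|x\|\le\frac1{n\sqrt L}\Big\}.$$

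**Theorem 1 (Linear Indices).** *Suppose Assumption 3 holds.*

*(i) Up to universal constants, the minimax regret against $\mathcal H_a$ is*
$$\min\Big\{b,\ \frac b{\sqrt K}+\frac1{\sqrt n}+\rho\Big\}.$$
*It is attained in polynomial time.*

*(ii) In particular, if all $a_j=1$ the minimax regret is of order*
$$\min\Big\{b,\ \frac b{\sqrt K}+\frac1{\sqrt n}+\Big(\frac p{n^2L}\Big)^{1/4}\Big\}.$$
*For fixed $b>0$ it tends to zero if and only if $K\to\infty$, $n\to\infty$ and $p/(n^2L)\to0$.*

**Remark 3.** The first term is the precision with which $K$ experiments reveal the average error of one given index. The second is the sampling error of one experiment. The third is the whole cost of having many surrogates, and a short experiment reduces it as much as a long one does.

**Remark 4.** In the lower bounds all control arms have the same known distribution of $(S,Y)$. Unlimited observational data from the untreated population therefore do not improve the rate. The last two terms remain even if $Y=\beta^\top S+U$, where $U$ is a confounder whose distribution is unaffected by treatment.

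### 4.2 Nonparametric Indices

Let $S\in[0,1]^d$. For $\alpha>0$ put $r=\lceil\alpha\rceil-1$. Let $\mathcal H^\alpha$ be the class of functions whose derivatives of order at most $r$ are bounded by one, and whose derivatives of order $r$ are $(\alpha-r)$-Hölder with constant one.

**Theorem 2 (Smooth Indices).** *Suppose Assumption 4 holds with Lebesgue measure and $\kappa\ge2$. Constants may depend on $(\alpha,d,\kappa)$.*

*(i) The minimax regret against $\mathcal H^\alpha$ is of order*
$$\frac1{\sqrt K}+\frac1{\sqrt n}+(n^2L)^{-\alpha/d}.$$
*One estimator attains this rate for every $\alpha>0$. For fixed $d$ it runs in polynomial time.*

*(ii) Fix $C_0$. Let $\hat h\in C_0\mathcal H^\alpha$ be any index computed from $L_0\ge1$ of the past experiments and from the control distribution. Then the worst-case regret of $\bar\tau_L(\hat h)$ is at least $c(nL_0)^{-\alpha/d}$, even when $\mathcal H^\alpha$ contains an exact index. The constant $c>0$ also depends on $C_0$.*

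**Remark 5.** Part (ii) with $L_0=K$ covers the plug-in use of regression, two-stage least squares and nonparametric jackknife estimators over a Hölder ball. Taking $L_0=L-1$ shows that giving such methods the short experiments does not close the gap.

**Remark 6.** If $\alpha\ge d/6$, the third term in part (i) is dominated by the first two at all sample sizes. A nonparametric index then costs no more than a single surrogate. The case $n=K=L-1$ shows that the threshold $d/6$ is sharp.

## 5. Other Benchmarks: General Classes and the Bayes Rule

### 5.1 General Classes and General Rules

The separation between short-term and long-term data does not depend on linearity or smoothness. For a countable class $\mathcal H$, define the Rademacher complexity
$$\mathcal R_N(\mathcal H)=\sup_{s_1,\dots,s_N}\mathbb E\sup_{h\in\mathcal H}\Big|\frac1N\sum_i\epsilon_ih(s_i)\Big|,$$
where the $\epsilon_i$ are independent fair signs.

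**Theorem 3.** *Suppose Assumption 4 holds. Constants are universal.*

*(i) For any countable class $\mathcal H$ of functions with values in $[-1,1]$, there is an estimator, not depending on $\mu$, with regret*
$$\lesssim\sqrt{\kappa/K}+n^{-1/2}+\mathcal R_{nL}(\mathcal H).$$

*(ii) Suppose $S$ takes $p$ values and $\mu$ is known. For each $1\le q\le n$ there is an estimator with*
$$\mathbb E|\hat\tau-\tau_L|\le\inf_g\mathbb E|g-\tau_L|+C(6\kappa)^q\Big\{\frac1{\sqrt K}+\frac1{\sqrt n}+\Big(\frac p{n^2L}\Big)^{1/4}\Big\}.$$
*The infimum is over all $[-1,1]$-valued functions $g$ of the surrogates of $q$ units in each arm of the new experiment.*

These are upper bounds only. We do not claim that part (i) is sharp for every class, or that the dependence on $q$ in part (ii) is optimal.

### 5.2 Weak Experiments

When effects are of order $n^{-1/2}$, Theorem 1 says that nobody can approach an oracle who sees the true short-term effects. The natural benchmark is then an oracle who knows $\Pi$ but sees only the estimated short-term effects.

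**Theorem 4 (Learning the Bayes Rule).** *Suppose that $S\in\mathbb R^p$ is normal with covariance $I$ in each arm, with arbitrary dependence between $S$ and $Y$. Put $\vartheta_k=\sqrt{n/2}\,\theta_k$ and $t_k=\sqrt n\,\tau_k$, and suppose $\|\vartheta_k\|\le b$ and $|t_k|\le b$ for a fixed $b>0$. Let $X_k\sim N(\vartheta_k,I)$ be the standardized difference in the means of $S$. Along any sequence of $(n,K,L,p)$ with $n\to\infty$,*
$$\inf_{\hat t}\sup_\Pi\Big\{\mathbb E(\hat t-t_L)^2-\mathbb E\big(\mathbb E_\Pi[t_L\mid X_L]-t_L\big)^2\Big\}\to0$$
*if and only if $K\to\infty$ and $L/p\to\infty$.*

**Remark 7.** The Bayes rule is an unknown nonlinear function of $p$ variables. Even so, $K$ may grow arbitrarily slowly. It is the total number of experiments that has to exceed the number of surrogates.

## 6. Estimation

Consider Theorem 1(ii), and let $G_{kl}=\theta_k^\top\theta_l$. The vector of effects of any index in the class lies in the ellipsoid $\{G^{1/2}w:\|w\|\le1\}\subset\mathbb R^L$. The diagonal of $G$ is bounded, so a few coordinates of a point in this ellipsoid suffice to predict the others on average. The first step of the estimator finds an ellipsoid with the same property that nearly contains this one.

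### 6.1 The Short-Term Step

Put the experiments in random order and split each arm into two disjoint parts of size $\lfloor n/2\rfloor$. Let $A$ and $\tilde A$ be the $L\times p$ matrices of differences in the means of $S$ computed from the two parts. Set
$$M=A\tilde A^\top+\tilde AA^\top,$$
and solve the semidefinite program
$$\min_{\Gamma,D}\ \operatorname{tr}D\quad\text{subject to}\quad M\preceq\Gamma+D,\quad\Gamma\succeq0,\quad\Gamma_{kk}\le3b^2,\quad D\succeq0\text{ diagonal}.\tag{6.1}$$
Factor the solution as $\hat\Gamma_{kl}=u_k^\top u_l$. Each experiment, including the new one, now has a vector $u_k$.

### 6.2 The Long-Term Step

Return to the original labels and let $K'=\min(K,\lfloor L/2\rfloor)$, so that $K'\ge K/2$. Compute
$$\hat w\in\arg\min_{\|w\|\le1}\sum_{k\le K'}|u_k^\top w-\bar\tau_k|,\qquad\hat\tau=u_L^\top\hat w.\tag{6.2}$$
The other estimators in Theorems 1–3 change only the construction of the $u_k$.

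## 7. Conclusion

A library of experiments can take the place of Surrogacy and Comparability, in the sense that it predicts long-term effects nearly as well as the best index. For regret $\varepsilon$ against linear indices with effects of bounded size, it needs on the order of $\varepsilon^{-2}$ long-term experiments, $\varepsilon^{-2}$ units per arm, and $n^2L$ of order $p\,\varepsilon^{-4}$. None of these requirements can be relaxed. For design, this suggests keeping split-sample short-term results from every experiment and following a small random subset to the long term.

Two questions remain open. One is the exact rate when the new experiment is much larger than the old ones. The other is the exact rate for an arbitrary class of indices.

## Appendix

### A. Preliminary Results

We use three published facts.

**(F1) Symmetrization and contraction** (Ledoux and Talagrand, 1991, Chapters 4 and 6). Let $(Z_k,\phi_k)$ be independent pairs, each consisting of an integrable real process and a 1-Lipschitz function. With independent fair signs $\epsilon_k$,
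$$\mathbb E\sup_v\sum_k\{\phi_k(Z_k(v))-\mathbb E\phi_k(Z_k(v))\}\le2\,\mathbb E\sup_v\sum_k\epsilon_kZ_k(v).$$
In particular,
$$\mathbb E\sup_v\sum_k|Z_k(v)|\le\sup_v\sum_k\mathbb E|Z_k(v)|+2\,\mathbb E\sup_v\sum_k\epsilon_kZ_k(v).\tag{A.1}$$

**(F2) Grothendieck's inequality** (Vershynin, 2018, Theorem 3.5.1). Let $\|N\|_{\infty\to1}=\max_{z,z'\in\{\pm1\}^L}z^\top Nz'$. If $X\succeq0$ and all $X_{kk}\le1$, then $\operatorname{tr}(NX)\le2\|N\|_{\infty\to1}$.

For symmetric $N$, semidefinite duality identifies the maximum of $\operatorname{tr}(NX)$ over such $X$ with the minimum of $\operatorname{tr}D$ over diagonal $D\succeq0$ with $D\succeq N$. Both programs are strictly feasible. Applying this to $N$ and $-N$ and adding gives a diagonal $D$ with
$$-D\preceq N\preceq D,\qquad\operatorname{tr}D\le4\|N\|_{\infty\to1}.\tag{A.2}$$

**(F3) Sampling without replacement** (Hoeffding, 1963, Theorem 4; Gross and Nesme, 2010). The expectation of a convex function of a sum of vectors sampled without replacement from a finite collection is at most its expectation under sampling with replacement.

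**Lemma A.1.** *Let $A$ and $\tilde A$ be $L\times p$ matrices with mean $\Theta$, whose $2L$ rows are independent with covariances $\preceq\Lambda$. Let $G=\Theta\Theta^\top$ and $M=A\tilde A^\top+\tilde AA^\top$. There is a random diagonal $D^*\succeq0$ with*
$$G-D^*\preceq M\preceq3G+D^*,\qquad\frac1L\,\mathbb E\sqrt{\operatorname{tr}D^*}\lesssim\|\Lambda\|^{1/2}+\frac{\|\Lambda\|_F^{1/2}}{L^{1/4}}.$$

*Proof.* Let $E=A-\Theta$ and $\tilde E=\tilde A-\Theta$ have rows $e_k$ and $\tilde e_k$. Let $Q$ be the projection on the row space of $\Theta$, which has rank at most $L$. Put
$$W=(E+\tilde E)Q,\qquad N_1=WW^\top,\qquad N_2=E\tilde E^\top+\tilde EE^\top.$$
Then $M=2G+\Theta W^\top+W\Theta^\top+N_2$. Since $(\Theta\pm W)(\Theta\pm W)^\top\succeq0$,
$$G-N_1+N_2\preceq M\preceq3G+N_1+N_2.$$
By (A.2) it suffices to bound the $\infty\to1$ norms of $N_1$ and $N_2$.

For the first, $\|N_1\|_{\infty\to1}^{1/2}=\sup_{\|v\|\le1}\sum_k|v^\top Q(e_k+\tilde e_k)|$. By (A.1) its mean is at most
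$$L(2\|\Lambda\|)^{1/2}+2\{2L\operatorname{tr}(Q\Lambda)\}^{1/2}\le3L(2\|\Lambda\|)^{1/2}.$$

For the second, $\|E\tilde E^\top\|_{\infty\to1}=\sup_{v\in V}\sum_k|v^\top e_k|$, where $V=\{\tilde E^\top z:z\in\{\pm1\}^L\}$. Apply (A.1) given $\tilde E$ and take expectations:
$$\mathbb E\|E\tilde E^\top\|_{\infty\to1}\le L\,\mathbb E\sup_{v\in V}\|\Lambda^{1/2}v\|+2\sum_l\mathbb E\Big|\tilde e_l^\top\sum_k\epsilon_ke_k\Big|.$$
Each variable in the last sum has second moment at most $L\operatorname{tr}\Lambda^2$. Another use of (A.1) gives
$$\mathbb E\sup_{v\in V}\|\Lambda^{1/2}v\|=\mathbb E\sup_{\|x\|\le1}\sum_l|x^\top\Lambda^{1/2}\tilde e_l|\le L\|\Lambda\|+2\sqrt L\,\|\Lambda\|_F.$$
Hence $\mathbb E\|N_2\|_{\infty\to1}\le2L^2\|\Lambda\|+8L^{3/2}\|\Lambda\|_F$. Jensen's inequality completes the proof. $\square$

**Lemma A.2.** *If $vv^\top\preceq R^2(UU^\top+D)$ with $D\succeq0$ diagonal, there is a $w$ with $\|w\|\le R$ and $\|v-Uw\|_1\le R\sqrt{\operatorname{tr}D}$.*

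*Proof.* With $T=[U,\ D^{1/2}]$, the hypothesis says that $|z^\top v|\le R\|T^\top z\|$ for all $z$. By the separating hyperplane theorem, $v$ lies in the image under $T$ of the ball of radius $R$. So $v=Uw+D^{1/2}w'$ with $\|w\|^2+\|w'\|^2\le R^2$. By Cauchy–Schwarz, $\|D^{1/2}w'\|_1\le R\sqrt{\operatorname{tr}D}$. $\square$

**Lemma A.3.** *Suppose vectors $u_k$ with $\|u_k\|\le c$ are computed from the short-term data of the randomly ordered experiments. For any bounded function $v$ of an experiment, the prediction (6.2) satisfies*
$$\mathbb E|\hat\tau-\tau_L|\le\mathbb E|v(P_L)-\tau_L|+\mathbb E\min_{\|w\|\le1}\frac1L\sum_k|u_k^\top w-v(P_k)|+\frac{4c}{\sqrt{K'}}+2\sqrt{\frac2n}.$$

*Proof.* Define $\bar\tau_k$ for all $k$, whether or not it is observed. Condition on the randomly ordered list of distributions and complete samples. This fixes the list of vectors $u_k$. By Assumption 2, the positions of experiments $1,\dots,K'$ form a uniformly random subset $T$, and the position of the new experiment is uniform on $T^c$.

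Let $F(w)$, $F_T(w)$ and $F_{T^c}(w)$ be the averages of $|u_k^\top w-\bar\tau_k|$ over all positions, over $T$ and over $T^c$. Let $\Delta=\sup_{\|w\|\le1}(F-F_T)(w)$. By (F3) and (F1), with $k_1,\dots,k_{K'}$ drawn with replacement,
$$0\le\mathbb E\Delta\le\frac2{K'}\mathbb E\Big\|\sum_i\epsilon_iu_{k_i}\Big\|\le\frac{2c}{\sqrt{K'}}.$$
We have $F_{T^c}=F_T+\frac L{L-K'}(F-F_T)$ and $L/(L-K')\le2$. Since $\hat w$ minimizes $F_T$, and $F_T(w)$ has mean $F(w)$ for fixed $w$,
$$\mathbb EF_{T^c}(\hat w)\le\min_{\|w\|\le1}F(w)+4c/\sqrt{K'}.$$
The left side is the conditional mean of $|\hat\tau-\bar\tau_L|$. Remove the conditioning, and use the triangle inequality on both sides with $\mathbb E|\bar\tau_k-\tau_k|\le\sqrt{2/n}$. $\square$

The lower bounds rest on the following observation. Let $\xi$ be a fair sign, let the data have density $f_\pm$ given $\xi=\pm1$, and let $m=\mathbb E[\xi\mid\text{data}]$. With affinity $\mathcal A=\int\sqrt{f_+f_-}$,
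$$\mathbb Em^2=\int\frac{(f_+-f_-)^2}{2(f_++f_-)}\le2(1-\mathcal A).\tag{A.3}$$
For $\nu>0$, the smallest posterior absolute error in predicting $\nu\xi$ is $\nu(1-|m|)$. Therefore
$$\mathcal A\ge3/4\quad\Longrightarrow\quad\mathbb E|\hat\tau-\nu\xi|\ge\nu/4\ \text{ for every }\hat\tau.\tag{A.4}$$

**Lemma A.4.** *Let $\xi,\sigma_1,\dots,\sigma_p$ be independent fair signs. Given these, let $x_j\sim N(\sigma_jA_j,1)$ and $y_j\sim N(\xi\sigma_jB_j,1)$ be independent. The affinity between the laws of $(x,y)$ given $\xi=1$ and given $\xi=-1$ is at least $1-4\sum_jA_j^2B_j^2$.*

*Proof.* Given $\xi$ the pairs $(x_j,y_j)$ are independent, so it suffices to treat one pair. Its density relative to the standard normal is
$$e^{-(A^2+B^2)/2}\cosh(Ax+\xi By)=f(x,y)\{1+\xi\tanh(Ax)\tanh(By)\}.$$
Under $f$, the variables $x$ and $y$ are independent equal mixtures of $N(\pm A,1)$ and of $N(\pm B,1)$. The affinity is
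$$\mathbb E_f\sqrt{1-\tanh^2(Ax)\tanh^2(By)}\ge1-\mathbb E_f\tanh^2(Ax)\,\mathbb E_f\tanh^2(By).$$
Finally, $\mathbb E_f\tanh^2(Ax)\le\min\{1,A^2(1+A^2)\}\le2A^2$, and likewise for $B$. $\square$

### B. Proofs of the Theorems

**Proof of Theorem 1.**

*Upper bound.* Predicting zero has regret at most $b$, because $|\tau_L(h)|\le b$. It remains to attain the second term in the minimum.

The number $\rho^2$ is the support function, at $(a_j^2)_j$, of the intersection of an $\ell_1$ ball and an $\ell_2$ ball. The support function of this intersection is the infimal convolution of the two support functions. So there is a $t\ge0$ such that
$$\rho^2=b^2t+\frac{\|\gamma\|}{n\sqrt L},\qquad\gamma_j=(a_j^2-t)_+\in[0,1].$$

Apply (6.1) to the weighted surrogates $(\sqrt{\gamma_j}S_j)_j$. Let $\Theta$ be their matrix of true effects and $G=\Theta\Theta^\top$. Since $\lfloor n/2\rfloor\ge n/3$, Lemma A.1 applies, given the $P_k$, with $\Lambda=6\operatorname{diag}(\gamma)/n$. It gives
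$$L^{-1}\mathbb E\sqrt{\operatorname{tr}D^*}\lesssim n^{-1/2}+\rho.$$
The pair $(3G,D^*)$ is feasible in (6.1). Hence the solution $(\hat\Gamma,\hat D)$ satisfies
$$G\preceq M+D^*\preceq\hat\Gamma+\hat D+D^*,\qquad\operatorname{tr}(\hat D+D^*)\le2\operatorname{tr}D^*.\tag{B.1}$$

Fix $\beta$ in the ellipsoid. Write $\beta_j=\sqrt{\gamma_j}\,\beta'_j+\beta''_j$, where
$$\beta'_j=\beta_j\sqrt{\gamma_j}/a_j^2,\qquad\beta''_j=\beta_j\min(a_j^2,t)/a_j^2.$$
Then $\|\beta'\|\le1$ and $\|\beta''\|^2\le t$. So $v=\Theta\beta'$ satisfies $vv^\top\preceq G$ and $|v_k-\beta^\top\theta_k|\le b\sqrt t\le\rho$. By (B.1) and Lemma A.2,
$$\mathbb E\min_{\|w\|\le1}\frac1L\sum_k|u_k^\top w-\beta^\top\theta_k|\lesssim n^{-1/2}+\rho.$$
Lemma A.3 with $c=\sqrt3\,b$ gives the upper bound.

*Lower bound.* Let $(S,Y)$ be normal with identity covariance, with mean zero under control and mean $(\theta_k,\tau_k)$ under treatment. We use three constructions. Let $\mathbf e_1$ be the first coordinate vector.

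(a) Let $\theta_k=b\mathbf e_1$ for all $k$. Let $\sigma$ be a fair sign common to all experiments, and let $\tau_k=\pm b$ with probabilities $(1\pm\sigma\varepsilon)/2$, where $\varepsilon=1/(2\sqrt K)$. The index $\beta=\sigma\mathbf e_1$ has error $b(1-\varepsilon)$.

We may assume $|\hat\tau|\le b$. Given $\sigma$, the effect $\tau_L$ is independent of the data, so the error of $\hat\tau$ is $b-\varepsilon\,\mathbb E[\sigma\hat\tau]$. The regret is thus at least $\varepsilon\,\mathbb E|\hat\tau-b\sigma|$. Even if $\tau_1,\dots,\tau_K$ are revealed, the affinity for $\sigma$ is $(1-\varepsilon^2)^{K/2}\ge3/4$. By (A.4) the regret is at least $b/(8\sqrt K)$.

(b) Let $\xi_k$ be independent fair signs and $\nu=\min\{b,1/(2\sqrt n)\}$. Set $\theta_k=\xi_k\nu\mathbf e_1$ and $\tau_k=\xi_k\nu$. The index $\mathbf e_1$ is exact, and the affinity for $\xi_L$ is $e^{-n\nu^2/2}\ge3/4$. The regret is at least $\nu/4$.

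(c) Let $x^*$ attain the maximum defining $\rho$. Let $\delta_j=\sigma_j\sqrt{x_j^*}/2$, with independent fair signs $\sigma_j$ common to all experiments. Set $\theta_k=\xi_k\delta$ and $\tau_k=\xi_k\rho/2$. The index $\beta_j=2a_j^2\delta_j/\rho$ lies in the ellipsoid and is exact.

Reveal $\xi_1,\dots,\xi_{L-1}$. The outcomes then carry no further information. The signed sum of the past treated means of $S$, together with the new treated mean, is sufficient. After scaling, these have the form in Lemma A.4 with $A_j^2=n(L-1)x_j^*/4$ and $B_j^2=nx_j^*/4$. The affinity for $\xi_L$ is at least $1-n^2L\|x^*\|^2/4\ge3/4$, so the regret is at least $\rho/8$.

The largest of these three bounds has the order stated in (i). If all $a_j=1$, then $\rho^2=\min\{b^2,\sqrt p/(n\sqrt L)\}$, which gives (ii). $\square$

**Proof of Theorem 2.**

*Upper bound in (i).* Let $V_j$ be the space of piecewise polynomials of degree at most $d$ on dyadic cubes of side $2^{-j}$, with $V_{-1}=\{0\}$. Let $J$ be the least integer with $2^{Jd}\ge n^2L$. For $0\le j\le J$, take an orthonormal basis of $V_j\ominus V_{j-1}$ as the $j$th block of surrogates. This block has $O(2^{jd})$ elements and covariance $\preceq\kappa I$ in each arm.

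Define $\Theta_j,G_j,M_j,D_j^*$ for each block as in Lemma A.1. Then
$$\mathbb E\sqrt{\operatorname{tr}D_j^*}\lesssim L\lambda_j,\qquad\lambda_j=n^{-1/2}+2^{-(J-j)d/4}.$$
Writing $f_{kw}$ for the densities of $S$, Bessel's inequality gives $\sum_j(G_j)_{kk}\le\int(f_{k1}-f_{k0})^2\le2\kappa$.

Put $\omega_j=(1+\min(j,J-j))^2$. Minimize $\sum_j\operatorname{tr}D_j/(\lambda_j\omega_j)^2$ subject to
$$M_j\preceq\Gamma_j+D_j,\quad\Gamma_j\succeq0,\quad D_j\succeq0\text{ diagonal},\quad\sum_j(\Gamma_j)_{kk}\le6\kappa.$$
This program does not involve $\alpha$. Since $(3G_j,D_j^*)_j$ is feasible,
$$\frac{\mathbb E\sqrt{\operatorname{tr}\hat D_j}}{\lambda_j\omega_j}\le\sum_i\frac{\mathbb E\sqrt{\operatorname{tr}D_i^*}}{\lambda_i\omega_i}\lesssim L\sum_i\omega_i^{-1}\lesssim L.$$
Also $G_j\preceq\hat\Gamma_j+\hat D_j+D_j^*$. Factor each $\hat\Gamma_j$ and concatenate the resulting vectors across blocks. This gives $u_k$ with $\|u_k\|^2\le6\kappa$.

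Let $\alpha'=\min(\alpha,d/6)$, and let $h\in\mathcal H^\alpha$ have coefficient blocks $\beta_j$. Taylor's theorem puts $h$ within $O(2^{-j\alpha'})$ of $V_j$ in $L^2$. Hence $\|\beta_j\|\lesssim2^{-j\alpha'}$, and truncating $h$ at level $J$ changes each $\tau_k(h)$ by $O(2^{-J\alpha'})$.

Apply Lemma A.2 to $\Theta_j\beta_j$ with $R=\|\beta_j\|$, and concatenate the resulting $w_j$. Then $\|w\|^2\le\sum_j\|\beta_j\|^2\le\int h^2\le1$, and
$$\mathbb E\frac1L\sum_k|u_k^\top w-\tau_k(h)|\lesssim2^{-J\alpha'}+\sum_{j\le J}2^{-j\alpha'}\omega_j\lambda_j\lesssim n^{-1/2}+2^{-J\alpha'}.$$
The last step uses the convergence of $\sum_j(1+j)^22^{-j\alpha'}$ and of $\sum_i(1+i)^22^{-i(d/4-\alpha')}$.

We have $2^{-J\alpha'}\le(n^2L)^{-\alpha'/d}$. If $\alpha'=d/6$, this is at most $\min(n,L)^{-1/2}\le n^{-1/2}+K^{-1/2}$. Lemma A.3 gives the upper bound.

*Lower bound in (i).* Fix a smooth nonzero $\psi$ with compact support in $(0,1)^d$ and $|\psi|\le1$, orthogonal to all polynomials of degree at most $r$. A scaled derivative of order $r+1$ of a bump function will do. In every control arm let $S$ be uniform. In all arms let $Y=\pm1$ be independent of $S$, with mean zero under control and mean $\tau_k$ under treatment.

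Divide the cube into $m^d$ cells of side $1/m$, and let $\psi_z(s)=\psi(ms-z)$ be the copy of $\psi$ on cell $z$. For signs $\sigma_z$, put $\delta=\sum_z\sigma_z\psi_z$. There is a $c_0\in(0,1]$ such that $h=c_0m^{-\alpha}\delta$ lies in $\mathcal H^\alpha$ for all $m$ and all signs. Put $b_0=c_0\int\psi^2$.

With treated density $1+\psi$, the indices $\pm c_0\psi$ have effects $\pm b_0$. Construction (a) above gives regret at least $b_0/(8\sqrt K)$.

With treated density $1+\xi_k\psi/(2\sqrt n)$ and $\tau_k=\xi_kb_0/(2\sqrt n)$, the index $c_0\psi$ is exact. The affinity for $\xi_L$ is at least $(1-1/(4n))^n\ge3/4$, so the regret is at least $b_0/(8\sqrt n)$.

For the third term, let the $\sigma_z$ be independent fair signs common to all experiments. Take treated density $1+\xi_k\delta$ and $\tau_k=\xi_kb_0m^{-\alpha}$, so that $h$ is exact. Reveal $\xi_1,\dots,\xi_{L-1}$, and let $m$ be the least integer with $m^d\ge2n^2L$.

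Whatever the signs, each unit falls in a uniformly random cell. So with probability at least $1/2$, no treated unit of the new experiment shares a cell with a past treated unit. On this event the likelihood is unchanged if we reverse $\xi_L$ together with the $\sigma_z$ of all cells that contain a new treated unit. The posterior of $\xi_L$ is then fair. The regret is therefore at least $b_0m^{-\alpha}/2\asymp(n^2L)^{-\alpha/d}$.

*Part (ii).* Use the last construction, with $m$ the least integer such that $m^d\ge C_1nL_0$. Given $\hat h$ and $P_L$, the prediction $\bar\tau_L(\hat h)$ has mean $\xi_L\int\hat h\delta$. Hence
$$\mathbb E|\bar\tau_L(\hat h)-\tau_L|\ge b_0m^{-\alpha}-\mathbb E\sum_z\sigma_z\int\hat h\psi_z.$$
If cell $z$ contains no treated unit from the $L_0$ experiments, then $\sigma_z$ is fair given their data, and its term has conditional mean zero. At most $nL_0$ cells remain. For each of them, Taylor's theorem and the vanishing moments of $\psi$ give $|\int\hat h\psi_z|\le CC_0m^{-\alpha-d}$. For large $C_1$ the error is thus at least $b_0m^{-\alpha}/2\asymp(nL_0)^{-\alpha/d}$. $\square$

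**Proof of Theorem 3.**

*Part (i).* Choose $u_k\in\mathbb R^L$ with $\|u_k\|^2\le2\kappa$ to minimize
$$\sup_{h\in\mathcal H}\ \min_{\|w\|\le1}\frac1L\sum_k|u_k^\top w-\bar\tau_k(h)|.$$
Let $\Delta=\sup_hL^{-1}\sum_k|\bar\tau_k(h)-\tau_k(h)|$. In $L^2(\mu)$ we have $\tau_k(h)=\langle f_{k1}-f_{k0},h\rangle$, with $\|h\|\le1$ and $\|f_{k1}-f_{k0}\|^2\le2\kappa$. The coordinates of the $L$ density differences in an orthonormal basis of their span are therefore feasible, with value at most $\Delta$. So the chosen vectors approximate each $(\tau_k(h))_k$ with average error at most $2\Delta$.

Condition on the $P_k$. By (A.1), followed by symmetrization over the $nL$ treated units and the $nL$ control units,
$$\mathbb E\Delta\le\sqrt{2/n}+2\,\mathbb E\sup_h\frac1L\sum_k\epsilon_k\{\bar\tau_k(h)-\tau_k(h)\}\le\sqrt{2/n}+8\mathcal R_{nL}(\mathcal H).$$
Lemma A.3 gives the result.

*Part (ii).* Discard values with $\mu_j=0$. Pair each treated unit with a control unit, and replace the pair by the $2p$ indicators of its two surrogate values, dividing the indicators of value $j$ by $\sqrt{2\kappa\mu_j}$. This vector has covariance $\preceq I$ and a mean $\theta_k$ with $\|\theta_k\|\le1$.

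Solve (6.1) for the split-sample means of these vectors, with $b=1$. As in (B.1), we obtain $G\preceq\hat\Gamma+D$ for a diagonal $D\succeq0$ with
$$L^{-1}\mathbb E\sqrt{\operatorname{tr}D}\lesssim n^{-1/2}+(p/(n^2L))^{1/4}.$$
Let $\circ$ denote the entrywise product. By the Schur product theorem and the bounds $G_{kk}\le1$ and $\hat\Gamma_{kk}\le3$,
$$G^{\circ2q}-\hat\Gamma^{\circ2q}=(G-\hat\Gamma)\circ\sum_{i=0}^{2q-1}G^{\circ i}\circ\hat\Gamma^{\circ(2q-1-i)}\preceq3^{2q}D.$$

For a rule $g$, put $v_k=\mathbb E[g\mid P_k]$. Then $v_k=\langle\beta,\theta_k^{\otimes2q}\rangle$, where the nonzero entries of $\beta$ are $(2\kappa)^qg(s_1,\dots,s_{2q})\prod_i\sqrt{\mu_{s_i}}$. So $\|\beta\|\le(2\kappa)^q$, and
$$vv^\top\preceq(2\kappa)^{2q}\hat\Gamma^{\circ2q}+(6\kappa)^{2q}D.$$
Take the $u_k$ from a factorization of the first matrix on the right, so that $\|u_k\|\le(6\kappa)^q$. The result follows from Lemmas A.2 and A.3 and Jensen's inequality, $\mathbb E|v_L-\tau_L|\le\mathbb E|g-\tau_L|$. $\square$

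**Proof of Theorem 4.** The minimax excess risk is nonnegative, as a degenerate $\Pi$ shows.

*Sufficiency.* Fix an integer $r\ge1$ and numbers $\eta,\zeta\in(0,1/4)$. Write $C_b$ for constants depending only on $b$.

First we reduce the dimension using short-term data. Let $\Sigma=\mathbb E[\vartheta\vartheta^\top]$. Let $\hat\Sigma$ be the average of $X_kX_k^\top-I$ over $K'<k<L$, a range containing $L'\ge L/2-1$ experiments. The $X_k$ are sub-Gaussian with norm at most $C_b$, and $I\preceq\mathbb E[X_kX_k^\top]\preceq(1+b^2)I$. Theorem 4.7.1 of Vershynin (2018) gives
$$\mathbb E\|\hat\Sigma-\Sigma\|\le C_b\big(\sqrt{p/L'}+p/L'\big)\to0.$$
Let $Q$ project on the top $\min(r,p)$ eigenvectors of $\hat\Sigma$, and let $\Sigma_\perp=(I-Q)\Sigma(I-Q)$. Since $\operatorname{tr}\Sigma\le b^2$, Weyl's inequality gives $\|\Sigma_\perp\|\le b^2/r+2\|\hat\Sigma-\Sigma\|$. From now on we condition on $Q$, which is independent of experiments $1,\dots,K'$ and $L$.

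Next we show that $QX$ is nearly as informative as $X$. Let $\ell_\vartheta(x)=\exp(\vartheta^\top x-\|\vartheta\|^2/2)$. In $L^2(N(0,I))$ we have $\langle\ell_\vartheta,\ell_{\vartheta'}\rangle=e^{\vartheta^\top\vartheta'}$. Let $w$ be a bounded function of the experiment, and let primes denote an independent copy. Then
$$\big\|\mathbb E[w(\ell_\vartheta-\ell_{Q\vartheta})]\big\|_{L^2}^2=\mathbb E\big[ww'(e^{\vartheta^\top\vartheta'}-e^{\vartheta^\top Q\vartheta'})\big]\le\|w\|_\infty^2e^{b^2}\|\Sigma_\perp\|_F,$$
because $\mathbb E(\vartheta^\top(I-Q)\vartheta')^2=\|\Sigma_\perp\|_F^2$. Also $\|\Sigma_\perp\|_F\le b\|\Sigma_\perp\|^{1/2}$.

Let $f$ be the Bayes rule, so $|f|\le b$. Apply this bound with $w=t$ against $f$, and with $w=1$ against $f^2$. Replacing $X$ by $X^\circ\sim N(Q\vartheta,I)$ then changes the risk of $f$ by at most $C_b\|\Sigma_\perp\|^{1/4}$. But $X^\circ$ can be generated from $QX$ and independent noise. So the Bayes risk given $QX$ exceeds the Bayes risk given $X$ by at most $C_b\|\Sigma_\perp\|^{1/4}$.

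Finally we run a regression in at most $r$ dimensions. In each experiment set aside $\lceil\eta n\rceil$ units per arm. Let $T_k$ be $\sqrt n$ times their difference in mean outcomes. Given $P_k$, it has mean $t_k$ and variance at most $2/\eta$. The other units give a standardized difference $\tilde X_k\sim N(c\vartheta_k,I)$ that is conditionally independent of $T_k$, with $1-2\eta\le c\le1$ once $n\ge1/\eta$. The laws of $(t,Q\tilde X)$ and $(t,QX)$ are within $b\eta$ in total variation, so their Bayes risks differ by at most $C_b\eta$.

The regression function $\mathbb E[T\mid Q\tilde X=x]=\mathbb E[t\mid Q\tilde X=x]$ is bounded by $b$. Its gradient is $c\operatorname{Cov}(t,Q\vartheta\mid Q\tilde X=x)$, which has norm at most $b^2$. Also $\mathbb E\|Q\tilde X\|^2\le r+b^2$.

Cover the ball of radius $1/\zeta$ in the range of $Q$ by disjoint cubes of side $\zeta$. Predict by the average of the $T_k$, $k\le K'$, whose $Q\tilde X_k$ lie in the same cube as $Q\tilde X_L$. Predict zero if there is no such cube or no such $k$. The bias within cubes and the region outside them contribute $O(\zeta^2)$ to the excess risk. The variance and the empty cubes contribute $O(\zeta^{-2r}/K')$. These constants depend only on $(b,r,\eta)$.

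The limit superior of the minimax excess risk is therefore at most $C_b(r^{-1/4}+\eta)+C_{b,r,\eta}\zeta^2$. Let $\zeta\to0$, and then $\eta\to0$ and $r\to\infty$.

*Necessity.* Let $S$ have means $\pm\theta_k/2$ in the two arms, so that $X_k$ is sufficient for $\theta_k$. Let $Y$ be independent of $S$ and normal with variance one, with mean zero under control and $\tau_k$ under treatment.

Suppose $K$ is bounded along a subsequence. Take $\theta_k=0$ and $t_k=\sigma b$ for one common fair sign $\sigma$. The oracle has zero risk. The data reduce to one draw from $N(\sigma b\sqrt K,1)$, so the risk of every estimator is bounded away from zero.

Suppose instead that $L/p\le C_0$ along a subsequence. For $0<\varepsilon\le b$, take $\vartheta_k=\xi_k\delta$ and $t_k=b\xi_k$, where $\delta_j=\sigma_j\varepsilon/\sqrt p$ and all signs are independent and fair. The oracle knows $\delta$. Linear prediction from $\delta^\top X_L$ already gives it risk $b^2\{1-\varepsilon^2/(1+\varepsilon^2)\}$.

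Reveal $\xi_1,\dots,\xi_{L-1}$ to the estimator. Lemma A.4 applies with $A_j^2=(L-1)\varepsilon^2/p$ and $B_j^2=\varepsilon^2/p$. By (A.3), the estimator's risk is at least $b^2(1-8C_0\varepsilon^4)$. For small fixed $\varepsilon$ this exceeds the oracle's risk by a positive constant. $\square$
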